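# Optimal $C^{1,1}$ regularity for monotone right-hand sides: Dini coefficients and Pucci operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shahgholian proved that solutions of $\Delta u=f(x,u)$ have bounded second derivatives if $f$ is bounded, Lipschitz in $x$, and $\partial_uf\ge -C$. He later raised the problem of extending this to operators with Hölder coefficients. We solve this problem, assuming only Dini continuity in $x$ of the coefficients and of $f$. We also prove the result for a class of convex fully nonlinear operators. In particular, solutions of the two-phase obstacle problem for Pucci's operators are $C^{1,1}$ in every dimension.

## 1. Introduction

### 1.1. The problem and previous results

If $\Delta u$ is bounded, $D^2u$ need not be bounded. Uraltseva [U] proved that it is bounded for the two-phase obstacle problem
$$\Delta u=f_+\mathbf 1_{\{u>0\}}-f_-\mathbf 1_{\{u<0\}}$$
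with constants $f_\pm\ge0$. Shahgholian [S1] extended this to $\Delta u=f(x,u)$ with $f$ bounded, Lipschitz in $x$, and $\partial_uf\ge-C$. Both proofs differentiate the equation and apply the Alt–Caffarelli–Friedman (ACF) monotonicity formula. In [S2], Shahgholian singled out the case of linear operators with Hölder coefficients as open.

The strongest related results I know are the following.

* For the Laplacian, Edquist, Lindgren and Shahgholian [ELS] treated the two-phase problem with positive Hölder coefficients $f_\pm$.
* For the Laplacian, Indrei, Minne and Nurbekyan [IMN] treated $f$ that is Dini continuous in $u$ and has a $C^{1,1}$ Newtonian potential in $x$. They also allowed one positive jump in $u$, under an additional hypothesis at free boundary points where $\nabla u\neq0$.
* Du, Tang and Wang [DTW] recently proved $C^{1,1}$ regularity for the system $\Delta\mathbf u=\mathbf u/|\mathbf u|$.
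* For convex fully nonlinear operators, Figalli and Shahgholian [FS] and Indrei and Minne [IM], building on [ALS], proved $C^{1,1}$ regularity when a regular equation holds in an open set and $D^2u$ is *assumed* bounded outside it. This does not cover two-phase problems.

### 1.2. Results

Let $n\ge2$ and $0<\lambda\le\Lambda$. For symmetric matrices write $M:H=\operatorname{tr}(MH)$, $|M|^2=M:M$, and $Q_M(x)=\frac12Mx\cdot x$. The Pucci operators $\mathcal M^+(M)$ and $\mathcal M^-(M)$ are the maximum and minimum of $a:M$ over $\lambda I\le a\le\Lambda I$. An operator $F$ is *elliptic* if
$$\mathcal M^-(H)\le F(M+H)-F(M)\le\mathcal M^+(H).$$

**Definition.** An operator $F$ is *admissible* if it is elliptic and convex, $F(0)=0$, and its recession function $F^\infty(M)=\lim_{t\to\infty}F(tM)/t$ satisfies:

> **(D)** Whenever $A\ne0$ and $F^\infty(A)=0$, the function $Y\mapsto F^\infty(Y^TAY)$ on $\mathbb R^{n\times n}$ is differentiable at $Y=I$.

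Condition (D) holds if $F^\infty$ is differentiable away from $0$, and so for all linear operators. It also holds for $\mathcal M^+$. Indeed, for $Y$ near $I$ the matrix $Y^TAY$ has the same inertia as $A$. Its positive eigenvalues therefore stay separated from the rest of the spectrum, and their sum is smooth in $Y$. The same is true of the negative eigenvalues.

We give operators the norm $\sup_M|F(M)|/(1+|M|)$.

**Theorem 1.** *Let $\mathcal F$ be a compact set of admissible operators, let $K\ge1$, and let $\sigma\ge 0$ be nondecreasing with $\int_0^1\sigma(r)\,dr/r<\infty$. Suppose that $F(\cdot,x)\in\mathcal F$ for all $x\in\overline B_1$ and*
$$|F(M,x)-F(M,y)|\le\sigma(|x-y|)(1+|M|).$$
*Suppose that*
$$|f|\le K,\qquad |f(x,s)-f(y,s)|\le\sigma(|x-y|),\qquad s\mapsto f(x,s)+Ks\ \text{ is nondecreasing}.$$
*If $u\in W^{2,n}_{\rm loc}(B_1)$, $|u|\le K$, and*
$$f(x,u(x)-)\le F(D^2u,x)\le f(x,u(x)+)\quad\text{a.e. in }B_1,\tag{1.1}$$
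*then*
$$\|D^2u\|_{L^\infty(B_{1/2})}\le C(n,\lambda,\Lambda,\mathcal F,K,\sigma).$$

Here $f(x,s\pm)$ are the one-sided limits in $s$, so (1.1) includes $F(D^2u,x)=f(x,u)$. Compactness is no extra restriction, since $\{F(\cdot,x):x\in\overline B_1\}$ is automatically compact.

To my knowledge, each of the following special cases is new.

1. **Shahgholian's problem.** Solutions of $a^{ij}(x)u_{ij}=f(x,u)$ are $C^{1,1}$ if the $a^{ij}$ are Hölder, or merely Dini, continuous. The constant depends only on $n,\lambda,\Lambda,K,\sigma$.
2. **The fully nonlinear two-phase obstacle problem.** Solutions of
$$\mathcal M^\pm(D^2u)=f_+(x)\mathbf 1_{\{u>0\}}-f_-(x)\mathbf 1_{\{u<0\}}$$
with Dini continuous $f_\pm\ge0$ are $C^{1,1}$. For $\mathcal M^-$, replace $u$ by $-u$. This is new even for constant $f_\pm$.
3. **Quasilinear equations.** $W^{2,p}$ solutions, $p>n$, of uniformly elliptic equations $a^{ij}(x,u,\nabla u)u_{ij}=f(x,u)$ with Hölder $a^{ij}$ are $C^{1,1}$. This follows from case 1, because $\nabla u$ is Hölder continuous.

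The conclusion is optimal, as $u=x_1|x_1|$ shows. The one-sided condition on $f$ cannot be dropped [AW]. Dini continuity cannot be replaced by continuity, as $u=x_1x_2(-\log|x|)^{1/2}$ shows. Condition (D) generally fails for a maximum of two linear operators, and I do not know whether it can be removed.

### 1.3. Method

Our proof resembles the optimal growth argument of Aleksanyan, Fotouhi, Shahgholian and Weiss [AFSW, Theorem 3.3] for a parabolic system, where no ACF formula is available. They subtract a polynomial projection from the rescaled solution and normalize the remainder. They then combine rigidity of the limit with a monotone quantity. Related projections appear in [ASW, ALS, IMN, DTW], and the separation of scales according to the size of the gradient appears in [IMN, DTW].

The Weiss and Almgren formulas used in [AFSW] are not available for our operators. Two ingredients replace them.

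* At scales where the gradient is small, a large Hessian drifts in a direction that preserves its rank and shrinks its nonzero minors of maximal size. This gives one Lyapunov function that works for *all* linearizations of $F$ (Section 5).
* At scales where the gradient is large, the right-hand side essentially depends on one variable. Tangential second derivatives are then almost monotone across scales, and they control the directions in which $F^\infty$ is not differentiable (Section 4).

## 2. Preliminaries

Write $\|v\|_{p,r}=(|B_r|^{-1}\int_{B_r}|v|^p)^{1/p}$ for $0<p<\infty$, and $\|v\|_{\infty,r}=\|v\|_{L^\infty(B_r)}$. A constant is *universal* if it depends only on $n,\lambda,\Lambda$.

We write $v\in S(\gamma)$ if $v\in W^{2,n}_{\rm loc}$ and
$$\mathcal M^-(D^2v)\le\gamma,\qquad \mathcal M^+(D^2v)\ge-\gamma\qquad\text{a.e.}$$
If $G$ is elliptic, then $v-w\in S(|G(D^2v)-G(D^2w)|)$.

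We use the following standard results, with universal constants $C$ and $\varepsilon,\alpha\in(0,1)$.

**(T1)** (ABP estimate, [GT, Theorem 9.1].) If $v\in S(\gamma)$ in $B_1$ and $v\in C(\overline B_1)$, then $\|v\|_{\infty,1}\le\sup_{\partial B_1}|v|+C\|\gamma\|_{n,1}$.

**(T2)** (Krylov–Safonov and Lin estimates, [GT, Chapter 9], [L], [CC, Proposition 7.4].) If $v\in S(\gamma)$ in $B_1$, then
$$\|v\|_{C^\alpha(B_{3/4})}+\|D^2v\|_{\varepsilon,3/4}\le C(\|v\|_{\infty,1}+\|\gamma\|_{n,1}).$$

**(T3)** (Local maximum principle and weak Harnack inequality, [GT, Theorems 9.20 and 9.22].) Let $z\in W^{2,n}(B_{3/4})$ satisfy $\mathcal M^-(D^2z)\le0$. Then $\sup_{B_{1/2}}z^-\le C\|z^-\|_{\varepsilon,3/4}$. If $z\ge0$ in $B_{1/3}$, then $\|z\|_{\varepsilon,1/4}\le C\inf_{B_{1/4}}z$.

**(T4)** (Evans–Krylov, [CC, Chapters 6 and 9].) Let $G$ be convex and elliptic with $G(0)=0$, and let $c\in\mathbb R$. The equation $G(D^2w)=c$ has a solution in $C^2(B_1)\cap C(\overline B_1)$ with any continuous boundary values, and
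$$|c|+[D^2w]_{C^\alpha(B_{1/2})}\le C\|w\|_{\infty,1}.$$
The bound on $c$ follows by touching $w$ with paraboloids. By scaling, entire solutions with growth $o(|x|^{2+\alpha})$ are polynomials of degree at most two.

**(T5)** ([CC, Chapter 7], [E], [CCKS].) For such $G$ and for $g\in L^\infty$, the equation $G(D^2w)=g$ has a solution in $W^{2,n}_{\rm loc}(B_1)\cap C(\overline B_1)$ with any continuous boundary values. Moreover, every $v\in W^{2,n}(B_1)$ satisfies
$$\|D^2v\|_{n,1/2}\le C(\|v\|_{\infty,1}+\|G(D^2v)\|_{n,1}).$$

**Enlarging $\mathcal F$.** For $t\in[1,\infty)$ and orthogonal $O$, put $F_{t,O}(M)=t^{-1}F(tO^TMO)$ and $F_{\infty,O}(M)=F^\infty(O^TMO)$. These operators are admissible. The map $(F,t,O)\mapsto F_{t,O}$ is 1-Lipschitz in $F$. It is continuous in $(t,O)$, including at $t=\infty$, because $F(M)-F^\infty(M)=o(|M|)$ as $|M|\to\infty$. Its image is therefore compact. We replace $\mathcal F$ by this image, so that $\mathcal F$ is invariant under these operations.

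For a symmetric matrix $A$, let $\pi=\pi_A$ denote the orthogonal projection onto $\ker A$.

**Lemma 2 (linearization at infinity).** *Let $F_j\to F$ in $\mathcal F$. Suppose that $|A^j|\to\infty$, $A^j/|A^j|\to A$, and $F_j(A^j)$ is bounded. Then there is a matrix $a$ with $\lambda I\le a\le\Lambda I$ and $a:A=0$ that has the following property. For each $R$ there are $\delta_j\to0$ such that*
$$|F_j(M+H)-F_j(M)-a:H|\le\delta_j|H|+C|\pi H\pi|\tag{2.1}$$
*whenever $|M-A^j|\le R$ and $|H|\le R$.*

*Proof.* Put $L_j=|A^j|$. The convex functions $F_j(L_j\,\cdot)/L_j$ converge locally uniformly to $F^\infty$. Hence $F^\infty(A)=0$. Choose a subgradient $a\in\partial F^\infty(A)$. Ellipticity gives $\lambda I\le a\le\Lambda I$, and homogeneity gives $a:A=0$.

For any $a'\in\partial F^\infty(A)$, the function $F^\infty(Y^TAY)-a':Y^TAY$ has a minimum at $Y=I$. By (D), the number $a':(Y^TA+AY)$ is therefore independent of $a'$ for every $Y$. The matrices $Y^TA+AY$ are exactly the symmetric $H$ with $\pi H\pi=0$. So $a':H=a:H$ for all such $H$.

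By the mean value theorem for convex functions, $F_j(M+H)-F_j(M)=a_j:H$, where $a_j\in\partial F_j(M')$ and $|M'-A^j|\le2R$. Passing to the limit in the rescaled subgradient inequality shows that every limit point of such $a_j$ lies in $\partial F^\infty(A)$. Thus $\operatorname{dist}(a_j,\partial F^\infty(A))\to0$ uniformly in $M$ and $H$. This proves (2.1) when $\pi H\pi=0$. In general, apply this case to $H-\pi H\pi$ and use the Lipschitz continuity of $F_j$. ∎

**Lemma 3 (compactness).** *Let $v_j$ be locally uniformly bounded in an open set $\Omega$, with $v_j\in S(\gamma_j)$ and $\gamma_j$ convergent in $L^n_{\rm loc}$. It suffices that $v_j$ be defined on each compact subset for large $j$.*

*(a) For every compact $\Sigma\subset\Omega$, $\ \limsup_j|\Sigma\cap\{|D^2v_j|>R\}|\to0$ as $R\to\infty$.*

*(b) Suppose that $G$ is as in (T4) and that $G(D^2v_j)$ converges locally in measure to a constant $c$. Then a subsequence converges locally uniformly to a $C^2$ solution of $G(D^2v)=c$, and $D^2v_j\to D^2v$ locally in measure.*

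*Proof.* By (T2), (a) holds and a subsequence converges locally uniformly to some $v$. On a ball $B'\Subset\Omega$, solve $G(D^2w)=c$ with $w=v$ on $\partial B'$. Then $v_j-w\in S(\gamma_j')$, where
$$\gamma_j'=\min\{|G(D^2v_j)-c|,\ \gamma_j+C|D^2w|\}.$$
By Vitali's theorem, $\gamma_j'\to0$ in $L^n(B'')$ for every ball $B''\Subset B'$. So (T1) gives $\sup_{B''}|v-w|\le\sup_{\partial B''}|v-w|$. Letting $B''$ increase to $B'$ yields $v=w$. Finally, (T2) applied to $v_j-v$ gives the convergence of the Hessians. ∎

## 3. Projection onto quadratic polynomials

Fix a radial $\rho\in C_c^\infty(B_1)$ with $\rho\ge0$ and $\int\rho=1$. Let $\Pi v$ be the unique polynomial of degree at most two such that all derivatives of $v-\Pi v$ of order at most two have zero integral against $\rho$. Integration by parts shows that $\Pi$ is a bounded linear projection on $L^\infty(B_1)$.

Fix a universal $\theta\le1/8$ such that
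$$\theta^{\alpha/2}\le\tfrac12,\qquad C_0\theta^\alpha\le\tfrac12,\qquad C_1\theta\le\tfrac14.$$
Here $C_0$ and $C_1$ are universal constants, independent of $\theta$, that appear in Lemma 6 and in Section 4.3. Put $r_k=\theta^k$. Given $u$, define polynomials $P_k$ by $P_k(r_k\,\cdot)=\Pi[u(r_k\,\cdot)]$, and set
$$A_k=D^2P_k=\int\rho(x)D^2u(r_kx)\,dx,\qquad E_k=r_k^{-2}\|u-P_k\|_{\infty,r_k}.$$
Since $\Pi$ is a bounded projection,
$$|P_{k+1}(x)-P_k(x)|\le CE_k(r_k^2+|x|^2)\ \text{ on }\mathbb R^n,\qquad|A_{k+1}-A_k|\le CE_k.\tag{3.1}$$

We study $u\in W^{2,n}(B_1)$ satisfying, for some $F\in\mathcal F$, $K\ge1$ and integer $N\ge0$,
$$F(D^2u)=\xi+h,\qquad|u|\le K,\qquad|\xi|\le K,\qquad\sum_{k=0}^N\eta_k\le K,\tag{3.2}$$
where $\eta_k=\|h\|_{n,r_k}$. The two main estimates are the following. Their constants depend only on $n,\lambda,\Lambda,\mathcal F$, and in particular not on $N$.

**Proposition 4.** *Assume (3.2), with $\xi(x)=g(x\cdot\nu)$ for a unit vector $\nu$ and a measurable function $g$. Then $|A_N|\le CK$.*

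**Proposition 5.** *Assume (3.2), with $\beta(u-)\le\xi\le\beta(u+)$ a.e. for a nondecreasing $\beta:\mathbb R\to[-K,K]$. Then $|A_N|+E_N\le CK$.*

Replacing $u$ by $u/K$ and $F$ by $F(K\,\cdot)/K$, we may assume $K=1$ in their proofs. We do so through Section 6. Set
$$\xi_k^+=\operatorname*{ess\,sup}_{B_{r_k}}\xi,\qquad\xi_k^-=\operatorname*{ess\,inf}_{B_{r_k}}\xi,\qquad\omega_k=\xi_k^+-\xi_k^-.$$

**Lemma 6.** *Under (3.2),*
$$E_{k+1}\le\tfrac12E_k+C(\omega_k+\eta_k),\qquad|F(A_k)-\xi_k^-|\le C(E_k+\omega_k+\eta_k).$$
*Consequently,*
$$|A_0|+E_k+|F(A_k)|+|A_{k+1}-A_k|\le C\qquad(0\le k\le N).\tag{3.3}$$

*Proof.* Put $v=r_k^{-2}(u-P_k)(r_k\,\cdot)$, $G(M)=F(A_k+M)-F(A_k)$, and $c=\xi_k^--F(A_k)$. Solve $G(D^2w)=c$ in $B_1$ with $w=v$ on $\partial B_1$. By (T1), $\|v-w\|_{\infty,1}\le C(\omega_k+\eta_k)$. The bound on $c$ now follows from (T4). Comparing $v$ in $B_\theta$ with the second-order Taylor polynomial of $w$ at $0$ gives
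$$E_{k+1}\le C_0\theta^\alpha E_k+C\theta^{-2}(\omega_k+\eta_k).$$
Iteration and (3.1) give (3.3). ∎

## 4. Right-hand sides depending on one variable

We prove Proposition 4. After a rotation, $\nu=e_n$.

### 4.1. Tangential second derivatives

**Lemma 7.** *For each unit vector $\tau\perp e_n$ there are numbers $m_k$ such that $s_k(\tau):=\|u_{\tau\tau}-m_k\|_{\varepsilon,r_k/4}$ satisfies*
$$0\le\sum_{k<N}s_k(\tau)\le C'A_N\tau\cdot\tau+C,$$
*where $C'>0$ is universal.*

*Proof.* For $k\le N$, use (T5) to solve $F(D^2w_k)=g(x_n)$ in $B_{r_k}$ with $w_k=u$ on the boundary. By (T1) and (T2),
$$r_k^{-2}\|u-w_k\|_{\infty,r_k}+\|D^2(u-w_k)\|_{\varepsilon,3r_k/4}\le C\eta_k.\tag{4.1}$$

Let $z_k=\partial_{\tau\tau}w_k$. The operator $F$ is convex, and the equation for $w_k$ is invariant under translation along $\tau$. So every second difference quotient $z$ of $w_k$ in the direction $\tau$ satisfies $\mathcal M^-(D^2z)\le0$. These quotients are averages of small translates of $z_k$, and they converge to $z_k$ in $L^n_{\rm loc}$.

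Passing to an a.e. convergent subsequence, we obtain both estimates of (T3), at scale $r_k$, for $z_k-m$ with any constant $m$. Suprema and infima are now essential ones, and for the weak Harnack inequality we require $z_k\ge m$ in $B_{r_k/2}$. Put
$$m_k=\operatorname*{ess\,inf}_{B_{r_k/2}}z_k,\qquad m_k'=\operatorname*{ess\,inf}_{B_{r_k/4}}z_k.$$

By (3.3) and (4.1), $w_k-P_k\in S(C)$ and $|w_k-P_k|\le Cr_k^2$. So (T2) gives $\|z_k-A_k\tau\cdot\tau\|_{\varepsilon,3r_k/4}\le C$. Together with the local maximum principle, this yields
$$|m_k-A_k\tau\cdot\tau|\le C.\tag{4.2}$$

Let $k<N$. In $B_{r_{k+1}}\subset B_{r_k/4}$ we have $(z_{k+1}-m_k')^-\le|z_{k+1}-z_k|$. The local maximum principle and (4.1) give
$$m_k'-m_{k+1}\le C(\eta_k+\eta_{k+1}).$$
The weak Harnack inequality gives $\|z_k-m_k\|_{\varepsilon,r_k/4}\le C(m_k'-m_k)$. Using (4.1) once more,
$$s_k(\tau)\le C'(m_{k+1}-m_k)+C(\eta_k+\eta_{k+1}).$$
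Sum over $k<N$ and use (4.2). ∎

### 4.2. Profiles

Let $\mathcal V$ be the space of functions $q(x)+\phi(x_n)$, where $q$ is a polynomial of degree at most two and $\phi\in C^{1,1}([-1,1])$. A *profile* is a function $U\in\mathcal V$ with $F(D^2U)=g(x_n)$ a.e.

Let $[M]$ denote $M$ with its $(n,n)$ entry replaced by zero. Then $[D^2U]$ is constant for $U\in\mathcal V$. The function $t\mapsto F(M+te_n\otimes e_n)$ has slope between $\lambda$ and $\Lambda$. This gives two facts.

**(P1)** For each $V\in\mathcal V$ there is a profile $V+\psi(x_n)$ with $\psi(0)=\psi'(0)=0$ and $|\psi''|\le\lambda^{-1}\|F(D^2V)-g\|_{L^\infty}$.

**(P2)** $|M-M'|\le C\big(|[M]-[M']|+|F(M)-F(M')|\big)$.

Define
$$X_k=r_k^{-2}\inf\{\|u-U\|_{\infty,r_k}:U\text{ is a profile}\}.$$
Clearly $X_{k+1}\le\theta^{-2}X_k$. By (3.3) and (P1) with $V=P_k$, we have $X_k\le C$ for $k\le N$. For every profile $U$, integration by parts against $\rho$ gives
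$$|[A_k]-[D^2U]|+|[A_{k+1}]-[D^2U]|\le Cr_k^{-2}\|u-U\|_{\infty,r_k}.\tag{4.3}$$
Thus $|[A_{k+1}]-[A_k]|\le CX_k$. By (P2) and (3.3),
$$|A_N-A_{k_0}|\le C+C\sum_{k=k_0}^{N-1}X_k\qquad(k_0<N).\tag{4.4}$$

### 4.3. Proof of Proposition 4

Suppose there is a sequence of data, indexed by $j$, with $L:=|A_N|\to\infty$. We usually omit the index $j$. Passing to a subsequence, the operators converge in $\mathcal F$ and $A_N/L\to A$, where $|A|=1$.

By Lemma 2, $a:A=0$ for some positive definite $a$, so $A$ is indefinite. By Lemma 7, $A$ is nonnegative on $e_n^\perp$. It follows that
$$\ker A\subset e_n^\perp,\qquad\text{that is,}\qquad\pi e_n=0.\tag{4.5}$$
Indeed, otherwise $\mathbb R^n=\ker A+e_n^\perp$, and $A$ would be nonnegative on all of $\mathbb R^n$.

Choose a finite set $\mathcal T$ of unit vectors in $\ker A$ such that the numbers $M\tau\cdot\tau$, $\tau\in\mathcal T$, determine $\pi M\pi$. This set is empty if $A$ is invertible. Put $s_k=\sum_{\tau\in\mathcal T}s_k(\tau)$. Since $A_N\tau\cdot\tau=o(L)$ for $\tau\in\mathcal T$, Lemma 7 gives
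$$\sum_{k<N}(s_k+\eta_k)=o(L).\tag{4.6}$$

**Claim.** *There is $\kappa\in(0,\frac12)$ such that, for all large $j$ and all $k<N$ with $|A_k/L-A|\le\kappa$,*
$$X_{k+1}\le\tfrac12X_k+\kappa^{-1}(s_k+\eta_k).$$

The Claim finishes the proof as follows. For large $j$ we have $|A_0/L-A|>\kappa$ and $|A_N/L-A|\le\kappa/2$. Let $k_0<N$ be the last index with $|A_{k_0}/L-A|>\kappa$. Summing the Claim over $k_0<k<N$, and using $X_k\le C$ and (4.6), we get $\sum_{k=k_0}^{N-1}X_k=o(L)$. By (4.4), $|A_N-A_{k_0}|=o(L)$. This contradicts $|A_N-A_{k_0}|\ge\kappa L/2$.

*Proof of the Claim.* Suppose it fails. Since $X_{k+1}\le\theta^{-2}X_k$, along a subsequence there are indices $k=k_j<N$ with
$$A_k/L\to A,\qquad X_{k+1}>\tfrac12X_k>0,\qquad s_k+\eta_k=o(X_k).$$
Let $a$ be given by Lemma 2 for $A^j=A_k$.

*Step 1: normalization.* Choose a profile $U$ with $\|u-U\|_{\infty,r_k}\le2X_kr_k^2$. By (4.3) and (P2), $|D^2U-A_k|\le C$ a.e. The functions
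$$v_j=\frac{(u-U)(r_k\,\cdot)}{X_kr_k^2}$$
satisfy $|v_j|\le2$ and $v_j\in S(\gamma_j)$ in $B_1$, where $\gamma_j=|h(r_k\,\cdot)|/X_k\to0$ in $L^n(B_1)$. By (T2), $\|D^2v_j\|_{\varepsilon,1/4}\le C_2$ for large $j$. The constants $C_2$ and $C_3$ in this proof are universal and independent of $\theta$.

For $\tau\in\mathcal T$, the derivative $U_{\tau\tau}$ is constant by (4.5). Hence $\partial_{\tau\tau}v_j$ differs from a constant by a function whose $\|\cdot\|_{\varepsilon,1/4}$ size is at most $s_k/X_k\to0$. These constants are bounded. Along a subsequence, therefore, $\pi D^2v_j\pi$ converges in measure on $B_{1/4}$ to a constant matrix $H_0=\pi H_0\pi$. By Fatou's lemma, $|H_0|\le C_2$.

Apply (P1) to $U+X_kQ_{H_0}$ to obtain a profile $U'$. Define $v_j'$ like $v_j$, with $U'$ in place of $U$. Then
$$|D^2U'-A_k|\le C,\qquad|v_j'|\le C_3,\qquad v_j'\in S(\gamma_j).$$
Since $\pi e_n=0$, we also have $\pi D^2v_j'\pi\to0$ in measure on $B_{1/4}$.

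*Step 2: the limit.* Apply (2.1) with $M=D^2U'(r_kx)$ and $H=X_kD^2v_j'(x)$. For each fixed $R$, on the set $\{|D^2v_j'|\le R\}$ this gives
$$|a:D^2v_j'|\le\gamma_j+o(1)+C|\pi D^2v_j'\pi|.$$
By Lemma 3(a), $a:D^2v_j'\to0$ in measure on $B_{1/4}$. By Lemma 3(b), a subsequence of $v_j'$ converges locally uniformly in $B_{1/4}$ to a function $v$ with
$$a:D^2v=0,\qquad\pi D^2v\,\pi=0,\qquad|v|\le C_3.$$

*Step 3: a better profile.* Let $q$ be the second-order Taylor polynomial of $v$ at $0$. Interior estimates for $a:D^2v=0$ give $|v-q|\le C_1\theta^3$ in $B_\theta$, with $C_1$ universal and independent of $\theta$.

We have $a:D^2q=0$ and $\pi D^2q\,\pi=0$. So, by (2.1), the function $V=U'+X_kr_k^2q(\cdot/r_k)$ satisfies $\|F(D^2V)-g\|_{L^\infty}=o(X_k)$. Correcting $V$ to a profile by (P1), we obtain
$$X_{k+1}\le(C_1\theta+o(1))X_k.$$
Since $C_1\theta\le\frac14$, this is a contradiction. The Claim and Proposition 4 are proved. ∎

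## 5. The logarithmic drift and a Lyapunov function

Consider the compact set
$$\mathcal K=\{(a,A):\lambda I\le a\le\Lambda I,\ |A|=1,\ a:A=0\}.$$
For $(a,A)\in\mathcal K$, let $\chi=\mathbf 1_{\{Q_A>0\}}$. With $Z$ a standard Gaussian vector in $\mathbb R^n$, define
$$\Gamma=\Gamma(a,A)=a^{-1/2}\,\mathbb E\big[\chi(a^{1/2}Z)(Z\otimes Z-I)\big]\,a^{-1/2}.$$
The set $\{Q_A=0\}$ has measure zero, so $\Gamma$ is continuous on $\mathcal K$ by dominated convergence.

**Lemma 8.** *Let $(a,A)\in\mathcal K$ and $l=\operatorname{rank}A$.*

*(a) There is an invertible matrix $Y$ such that*
$$Y^TAY=\operatorname{diag}(\mu_1,\dots,\mu_l,0,\dots,0),\qquad Y^T\Gamma Y=\operatorname{diag}(b_1,\dots,b_l,0,\dots,0),$$
*with $b_i/\mu_i>0$ for all $i\le l$.*

*(b) There is $W\in W^{2,n}_{\rm loc}(\mathbb R^n)$, with growth $O(|x|^2\log|x|)$ at infinity, such that*
$$a:D^2W=\chi,\qquad\pi D^2W\pi=0,\qquad\theta^{-2}W(\theta x)-W(x)=(\log\theta)\,Q_\Gamma(x).$$

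For the Laplacian, logarithmic solutions of this kind were used in [ASW].

*Proof.* (a) Choose $Y=a^{1/2}O$, with $O$ orthogonal, so that $Y^TAY$ has the stated form. Then $\sum\mu_i=a:A=0$, so the $\mu_i$ take both signs. Put
$$\tilde\chi(z)=\chi(Yz)=\mathbf 1_{\{\sum\mu_iz_i^2>0\}}.$$
Then $Y^T\Gamma Y=\mathbb E[\tilde\chi(Z)(Z\otimes Z-I)]$. This matrix has the stated diagonal form, because $\tilde\chi$ is even in each variable and depends only on $z'=(z_1,\dots,z_l)$. Moreover,
$$b_i=\operatorname{Cov}\big(\varphi_i(Z_i^2),Z_i^2\big),\qquad\varphi_i(s)=\mathbb P\Big(\mu_is+\sum_{m\ne i}\mu_mZ_m^2>0\Big).$$
Since the $\mu_m$ take both signs, $\varphi_i$ is not a.e. constant on $(0,\infty)$. It is nondecreasing if $\mu_i>0$ and nonincreasing if $\mu_i<0$. Hence $b_i$ is nonzero and has the sign of $\mu_i$.

(b) The variables $|Z'|$ and $Z'/|Z'|$ are independent, so $\sum b_i=0$. Thus $q(z')=\frac12\sum b_iz_i^2$ is harmonic in $\mathbb R^l$. Let $\langle\cdot\rangle$ denote the average over $\mathbb S^{l-1}$. For every symmetric trace-free $l\times l$ matrix $H$,
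$$l\,\langle\tilde\chi\,Hz'\cdot z'\rangle=\mathbb E[\tilde\chi(Z)\,HZ'\cdot Z']=\sum_i b_iH_{ii}=l(l+2)\,\langle q\,Hz'\cdot z'\rangle.$$
So $\tilde\chi-(l+2)q$ is orthogonal to the spherical harmonics of degree two, which form the kernel of $\Delta_{\mathbb S^{l-1}}+2l$. Hence there is $\psi\in W^{2,n}(\mathbb S^{l-1})$ with
$$(\Delta_{\mathbb S^{l-1}}+2l)\psi=\tilde\chi-(l+2)q.$$
Since $\Delta(q\log|z'|)=(l+2)q/|z'|^2$, the function
$$\tilde W(z)=q(z')\log|z'|+|z'|^2\psi(z'/|z'|)$$
solves $\Delta\tilde W=\tilde\chi$. Put $W(x)=\tilde W(Y^{-1}x)$. As $YY^T=a$, we have $a:D^2W=\chi$. The function $W$ is invariant under translations in $\ker A$, so $\pi D^2W\pi=0$. The scaling identity follows from $q(Y^{-1}x)=Q_\Gamma(x)$. ∎

For a nonlinear operator, the linearization $a$ changes as the Hessian moves. We therefore need a Lyapunov function that does not depend on $a$.

**Lemma 9.** *There is a positively 1-homogeneous function $\Phi$ on symmetric matrices, smooth away from $0$ and depending only on $n,\lambda,\Lambda$, such that $\Phi(M)\ge|M|$ and*
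$$D\Phi(A):\Gamma(a,A)>0\qquad\text{for all }(a,A)\in\mathcal K.$$

*Proof.* Let $J_l(M)$ be the sum of the squares of all $l\times l$ minors of $M$. Then $\Psi_l=J_l^{\,n!/l}$ is a nonnegative homogeneous polynomial of degree $2\cdot n!$. The function $\phi_l(a,A)=D\Psi_l(A):\Gamma(a,A)$ is continuous on $\mathcal K$. Lemma 8(a) gives two facts.

* If $\operatorname{rank}A<l$, then $\operatorname{rank}(A+t\Gamma)<l$ for all $t$. Hence $\phi_l(a,A)=0$.
* If $\operatorname{rank}A=l$, the Cauchy–Binet formula gives
$$J_l(A+t\Gamma)=J_l(A)\prod_{i=1}^l(1+tb_i/\mu_i)^2.$$
Hence $\phi_l(a,A)>0$.

Let $\mathcal K_l$ be the compact subset of $\mathcal K$ where $\operatorname{rank}A\le l$. We choose $c_l>0$ inductively so that $\sum_{i\le l}c_i\phi_i>0$ on $\mathcal K_l$. Since $\mathcal K_1$ is empty, we may take $c_1=1$.

Given $c_1,\dots,c_{l-1}$, the compact set $\mathcal K_l\cap\{\sum_{i<l}c_i\phi_i\le0\}$ is disjoint from $\mathcal K_{l-1}$. So $\phi_l$ is bounded below on it by a positive constant. Also $\phi_l\ge0$ on all of $\mathcal K_l$. Thus any sufficiently large $c_l$ works.

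Finally, put $\Phi=\big(\sum_{l=1}^nc_l\Psi_l\big)^{1/(2\cdot n!)}$. Since $J_1(M)=|M|^2$, we have $\Phi(M)\ge|M|$. ∎

## 6. Proof of Proposition 5

By (3.3), it suffices to bound $A_N$. Let $\ell(x)=\ell(0)+p\cdot x$ be the affine part of $P_N$. Summing (3.1) gives $|P_k(0)-\ell(0)|\le Cr_k^2$ and $|\nabla P_k(0)-p|\le Cr_k$. Hence
$$|u-\ell-Q_{A_k}|\le Cr_k^2\quad\text{in }B_{r_k},\qquad0\le k\le N.\tag{6.1}$$

### 6.1. Scales at which the gradient is small

The sequence $\omega_k$ need not be summable. However, it is nonincreasing, so $\sum_k(\omega_k-\omega_{k+m})\le m\omega_0$ for each $m\ge1$. Therefore the numbers
$$d_k=2^{-k}+\sum_{i=0}^k2^{i-k}\eta_i+\sum_{i=0}^\infty2^{-|i-k|}|\omega_i-\omega_k|$$
satisfy
$$\sum_{k=0}^Nd_k\le C.\tag{6.2}$$
Iterating Lemma 6 gives
$$E_{k-m}\le C(\omega_k+2^md_k)\qquad(0\le m\le k).\tag{6.3}$$

**Lemma 10.** *There is $\delta\in(0,1)$, depending only on $n,\lambda,\Lambda,\mathcal F$, with the following property. If $k<N$ and*
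$$|p|\le r_k,\qquad|A_k|\ge1/\delta,\qquad d_k\le\delta\omega_k,$$
*then $\Phi(A_{k+1})\le\Phi(A_k)$.*

*Proof.* Otherwise there is a sequence of counterexamples with $\delta=1/j$. We again omit most indices $j$. Since $2^{-k}\le d_k\le\omega_k/j\le2/j$, we have $\omega_k>0$ and $k\to\infty$.

Put $L=|A_k|$. Passing to a subsequence, the operators $F_j$ converge and $A_k/L\to A$. Let $a$ be given by Lemma 2, so that $(a,A)\in\mathcal K$. Let $\chi$, $\Gamma$ and $W$ be as in Section 5.

*Step 1: the normalized right-hand side converges to a pure jump.* We show that
$$\zeta_j:=\frac{\xi(r_k\,\cdot)-\xi_k^-}{\omega_k}\longrightarrow\chi\qquad\text{in }L^n_{\rm loc}(\mathbb R^n).\tag{6.4}$$
Use (6.1) at index $k-m$, together with $|A_{k-m}-A_k|\le Cm$ and $|p|\le r_k$. This gives
$$\frac{u(r_k\,\cdot)-\ell(0)}{Lr_k^2}\longrightarrow Q_A\qquad\text{locally uniformly in }\mathbb R^n.\tag{6.5}$$
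The sequence $\xi_i^+$ is nonincreasing and $\xi_i^-$ is nondecreasing. So for each fixed $m\in\mathbb Z$,
$$|\xi_{k+m}^\pm-\xi_k^\pm|\le|\omega_{k+m}-\omega_k|\le2^{|m|}d_k=o(\omega_k).\tag{6.6}$$
Taking $m<0$ shows that $-o(1)\le\zeta_j\le1+o(1)$ a.e. on bounded sets.

Let $\Sigma\subset\{Q_A>0\}$ be compact. Choose $m>0$ with $\sup_{B_{\theta^m}}Q_A<\min_\Sigma Q_A$. By (6.5), for large $j$ every value of $u$ on $r_k\Sigma$ is strictly larger than every value on $B_{r_{k+m}}$. Since $\beta$ is nondecreasing, $\xi\ge\xi_{k+m}^+$ a.e. on $r_k\Sigma$. By (6.6), $\zeta_j\ge1-o(1)$ a.e. on $\Sigma$.

In the same way, $\zeta_j\le o(1)$ on compact subsets of $\{Q_A<0\}$. As $\{Q_A=0\}$ has measure zero, (6.4) follows.

*Step 2: the limit of the remainder.* Put
$$v_j=\frac{(u-P_k)(r_k\,\cdot)}{\omega_kr_k^2},\qquad G_j(M)=\frac{F_j(A_k+\omega_kM)-F_j(A_k)}{\omega_k}.$$
By (3.1) and (6.3), $|v_j|\le C2^m\theta^{-2m}$ in $B_{\theta^{-m}}$ for $0\le m\le k$. Since $2\le\theta^{-\alpha/2}$,
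$$|v_j(x)|\le C(1+|x|)^{2+\alpha/2}\qquad\text{in }B_{\theta^{-k}}.\tag{6.7}$$

Along a subsequence, $G_j$ converges locally uniformly to a convex elliptic operator $G$ with $G(0)=0$. By (2.1),
$$G(M+H)=G(M)+a:H\qquad\text{whenever }\pi H\pi=0.\tag{6.8}$$
By Lemma 6 and (6.3), the constants $c_j=(\xi_k^--F_j(A_k))/\omega_k$ are bounded. We may assume that $c_j\to c$. Also $\eta_{k-m}\le2^md_k=o(\omega_k)$ for each fixed $m\ge0$. Therefore
$$G_j(D^2v_j)=c_j+\zeta_j+\frac{h(r_k\,\cdot)}{\omega_k}\longrightarrow c+\chi\qquad\text{in }L^n_{\rm loc}(\mathbb R^n).$$

In particular, $v_j\in S(\gamma_j)$, where $\gamma_j=|G_j(D^2v_j)|$ converges in $L^n_{\rm loc}$. By Lemma 3(a), $G(D^2v_j)\to c+\chi$ locally in measure. By (6.8) and Lemma 8(b),
$$G(D^2(v_j-W))=G(D^2v_j)-\chi\longrightarrow c\qquad\text{locally in measure}.$$
Since $v_j-W\in S(\gamma_j+C|D^2W|)$, Lemma 3(b) applies. A subsequence of $v_j-W$ thus converges locally uniformly to an entire solution of $G(D^2v)=c$. By (6.7) and (T4), this solution is a polynomial of degree at most two.

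*Step 3: the drift.* A polynomial of degree at most two has the same Hessian at every scale. So Step 2 and Lemma 8(b) give
$$\frac{A_{k+1}-A_k}{\omega_k}=D^2\,\Pi\big[\theta^{-2}v_j(\theta\,\cdot)-v_j\big]\longrightarrow(\log\theta)\,\Gamma.$$
The gradient $D\Phi$ is 0-homogeneous and continuous away from $0$. By the mean value theorem and Lemma 9,
$$\frac{\Phi(A_{k+1})-\Phi(A_k)}{\omega_k}\longrightarrow(\log\theta)\,D\Phi(A):\Gamma<0.$$
This contradicts $\Phi(A_{k+1})>\Phi(A_k)$. ∎

Let $k_*$ be the least $k\le N$ with $r_k<|p|$, and put $k_*=N$ if there is none. For each $k<k_*$, one of three cases occurs.

* If $|A_k|<1/\delta$, then $\Phi(A_{k+1})\le C$ by (3.3).
* If $d_k>\delta\omega_k$, then $\Phi(A_{k+1})\le\Phi(A_k)+Cd_k/\delta$, by (3.1), (6.3) and the Lipschitz continuity of $\Phi$.
* Otherwise, $\Phi(A_{k+1})\le\Phi(A_k)$ by Lemma 10.

With (6.2), we conclude that
$$|A_{k_*}|\le C.\tag{6.9}$$
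If $k_*=N$, the proof is complete.

### 6.2. Scales at which the gradient is large

Suppose that $k_*<N$. Then $r:=r_{k_*}<|p|$. Put
$$\tilde u(x)=r^{-2}(u-\ell)(rx),\qquad\nu=p/|p|,\qquad g(s)=\beta\big(\ell(0)+r|p|s\big).$$
By (3.3) and (6.9), $|A_{k_*+i}|\le C(1+i)$ for $0\le i\le N-k_*$. For these $i$, (6.1) gives
$$|\tilde u|<t_i:=C(1+i)r_i^2\qquad\text{in }B_{r_i}.$$
Now
$$u(rx)=\ell(0)+r|p|\Big(x\cdot\nu+\frac r{|p|}\tilde u(x)\Big).$$
So for a.e. $x\in B_{r_i}$, both $\xi(rx)$ and $g(x\cdot\nu)$ lie between $g(x\cdot\nu-t_i)$ and $g(x\cdot\nu+t_i)$.

Since $g$ is nondecreasing and $|g|\le1$, we have $\int_{\mathbb R}(g(s+t)-g(s-t))\,ds\le4t$. Hence
$$\|\xi(rx)-g(x\cdot\nu)\|_{n,r_i}\le C(t_i/r_i)^{1/n}\le C\big((1+i)\theta^i\big)^{1/n},$$
and the right-hand side is summable in $i$. Therefore
$$F(D^2\tilde u)=g(x\cdot\nu)+\tilde h,\qquad|\tilde u|\le C,\qquad\sum_{i=0}^{N-k_*}\|\tilde h\|_{n,r_i}\le C.$$
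The matrix associated with $\tilde u$ at index $N-k_*$ is $A_N$. Proposition 4 gives $|A_N|\le C$, which proves Proposition 5. ∎

## 7. Proof of Theorem 1

We first record a standard consequence of (T5). There is a universal $\delta_0\in(0,1)$ such that, for $F_0\in\mathcal F$, $v\in W^{2,n}(B_1)$ and a constant $b\ge0$,
$$|F_0(D^2v)|\le b+\delta_0|D^2v|\quad\Longrightarrow\quad\|D^2v\|_{n,1/2}\le C(\|v\|_{\infty,1}+b).\tag{7.1}$$
To see this, let $\Theta<\infty$ be the supremum of $r\|D^2v\|_{L^n(B_{r/2}(y))}$ over all balls $B_r(y)\subset B_1$. Cover $B_{r/2}(y)$ by boundedly many balls $B_{r/8}(y_i)$ with centers in it, and apply (T5) in each $B_{r/4}(y_i)$. This gives $\Theta\le C(\|v\|_{\infty,1}+b)+C\delta_0\Theta$, and (7.1) follows for small $\delta_0$.

Now let $u$ be as in Theorem 1. Since $u\in S(K)$, it is Hölder continuous in $B_{3/4}$ by (T2). Adding a multiple of $r^\alpha$ to $\sigma(r)$, we may assume that $K|u(x)-u(y)|\le\sigma(|x-y|)$ there.

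Let $x_0\in B_{1/2}$ be a Lebesgue point of $D^2u$. Let $R\le1/8$, to be fixed below, satisfy $\sigma(2R)\le\delta_0$. Put
$$v(x)=R^{-2}u(x_0+Rx)\quad(x\in B_2),\qquad F_0=F(\cdot,x_0).$$
Let $\beta$ be the nondecreasing function
$$s\mapsto f(x_0,R^2s)+K\big(R^2s-u(x_0)\big),$$
truncated at the levels $\pm(K+2K^2)$. The truncation does not change its one-sided limits on the range of $v$.

Let $\xi(x)$ be the point of $[\beta(v(x)-),\beta(v(x)+)]$ nearest to $F_0(D^2v(x))$, and put $h=F_0(D^2v)-\xi$. The hypotheses give
$$|h(x)|\le\sigma(R|x|)\big(3+|D^2v(x)|\big),\qquad|F_0(D^2v)|\le K+1+\delta_0|D^2v|.$$

Define $P_k,A_k,E_k,\eta_k$ for $v$, and put $S_N=\max_{k\le N}(|A_k|+E_k)$, which is finite. Below, $C_R$ denotes constants that depend on $R$ and the data of the theorem, but not on $N$ or $x_0$.

Applying (7.1) on $B_2$ gives $\eta_0\le C_R$. For $1\le k\le N$, apply (7.1), rescaled to $B_{r_{k-1}}$, to $v$ minus the affine part of $P_{k-1}$. This gives $\|D^2v\|_{n,r_k}\le C(K+S_N)$. Since $\sum_{k\ge1}\sigma(Rr_k)\le C\int_0^R\sigma(r)\,dr/r$, we obtain
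$$\sum_{k=0}^N\eta_k\le C_R+CS_N\int_0^R\frac{\sigma(r)}r\,dr.$$
The bound in Proposition 5 is linear in the constant of (3.2). Applying it at every index up to $N$ yields
$$S_N\le C_R+C_*S_N\int_0^R\frac{\sigma(r)}r\,dr,$$
where $C_*$ depends only on $n,\lambda,\Lambda,\mathcal F$.

Fix $R$ so small that $C_*\int_0^R\sigma(r)\,dr/r\le\frac12$. Then $S_N\le2C_R$ for all $N$. Since $x_0$ is a Lebesgue point, $A_k\to D^2u(x_0)$. Thus $|D^2u(x_0)|\le2C_R$ for a.e. $x_0\in B_{1/2}$. ∎
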